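\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\dd}{\partial}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title[Maximally writhed curves in odd dimensions]{Rigid isotopy of maximally writhed curves in odd-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Viro's encomplexed writhe extends to real rational curves in $\rp^{2k-1}$ as a signed count of $k$-secant planes through a point. We prove that, for every $k$, the rational curves of a given degree with maximal writhe form one rigid isotopy class up to reflection. Their linear systems fill an open ball in the Grassmannian, and its closure is a closed ball. The isotopy is the backward heat flow. In genus one the same flow identifies the corresponding space of curves with the sign-flip region known from the amplituhedron.
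\end{abstract}
\maketitle

\section{Introduction}
A real rational curve of degree $d$ in $\pp^{2k-1}$ is a map
\[
f=(f_1:\dots:f_{2k}):\pp^1\to\pp^{2k-1}
\]
given by linearly independent real binary forms of degree $d$. These forms span a subspace $V$ of the space $P_d\cong\R^{d+1}$ of all such forms. More generally, a real curve of degree $d$ in $\pp^{2k-1}$ is given by a basis of a $2k$-dimensional space $V$ of real sections of a line bundle of degree $d$ on a real Riemann surface $S$.

We call $V$ and the curve \emph{regular} if every effective divisor of degree $k$ on $S$ imposes independent conditions on $V\otimes\C$. Thus any $k$ points of the curve, possibly non-real or infinitely near, span a plane of dimension $k-1$. A \emph{rigid isotopy} is a continuous family of regular real curves of constant degree. For $k=2$ the regular curves are the smoothly embedded ones, and this is the usual rigid isotopy of real algebraic links.

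For a regular rational curve, a generic point $p\in\rp^{2k-1}$ lies in the spans of exactly
\[
N=\binom{d-k+1}{k}
\]
divisors of degree $k$. Consider the symmetric polynomial
\begin{equation}\label{eq-Phi}
\Phi(x_1,\dots,x_{2k})=\frac{\det\bigl(f_i(x_j)\bigr)}{\prod_{i<j}(x_j-x_i)},
\end{equation}
which we regard as a function of the divisor $x_1+\dots+x_{2k}$. The \emph{writhe} of $f$ is
\begin{equation}\label{eq-w}
w(f)=\sum_D\sign\Phi(2D),
\end{equation}
where $D$ runs over those of the $N$ divisors that are invariant under conjugation. It does not depend on $p$, see Proposition \ref{prop-sign}. For $k=2$ it is the encomplexed writhe of Viro \cite{Viro}, cf.\ \cite{AK}.

\begin{defn}
A regular real rational curve is \emph{maximally writhed} if $|w(f)|=N$. Its \emph{chirality} is the sign of $w(f)$.
\end{defn}

Mikhalkin and Orevkov classified the maximally writhed links in $\rp^3$ of any genus. For rational curves their results read as follows.

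\begin{thm}[\cite{MO1,MO2,MO3}]\label{thm-MO}
A real rational knot of degree $d$ in $\rp^3$ is maximally writhed if and only if each real plane meets it in at least $d-2$ real points. Any two such knots with equal degree and chirality are rigidly isotopic.
\end{thm}

Here and below points are counted with multiplicities. The rigid isotopy is obtained in \cite{MO3} from nodal degenerations and chord diagrams, and it is noted there that no other proof was known even for rational curves.

Kummer and Sinn \cite{KS} extended the condition on plane sections to all odd dimensions. They call a $2k$-dimensional system $V$ \emph{vastly real} if each of its non-zero members has at most $k-1$ pairs of non-real zeroes. They construct such systems and relate them to hyperbolic secant varieties. Our main result describes the space of all of them in genus zero.

\begin{thm}\label{thm-main}
Let $k\ge1$ and $d\ge2k-1$.
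\begin{enumerate}
\item A regular real rational curve of degree $d$ in $\pp^{2k-1}$ is maximally writhed if and only if it is vastly real.
\item The maximally writhed curves of degree $d$ form exactly two rigid isotopy classes, one of each chirality. They contain the curve
\begin{multline}\label{eq-model}
\bigl(\cos d\varphi:\sin d\varphi:\cos(d-2)\varphi:\sin(d-2)\varphi:\cdots\\
\cdots:\cos(d-2k+2)\varphi:\sin(d-2k+2)\varphi\bigr)
\end{multline}
and its mirror image.
\item The vastly real systems form a subset of $\Gr(2k,P_d)$ homeomorphic to a closed ball of dimension $2k(d+1-2k)$. Its interior consists of the systems of maximally writhed curves.
\end{enumerate}
\end{thm}

We deduce this from Theorem \ref{thm-gen} in Section \ref{s-gen}, which treats subspaces of $P_d$ of any dimension with any bound on the number of non-real roots. For $k=2$ we obtain a direct proof of Theorem \ref{thm-MO}.

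In any genus we use the terms \emph{$MW$-system} and \emph{$MW$-curve} for regular vastly real systems and their curves. An elliptic $MW$-curve has two real branches. The least numbers $a_0\le a_1$ of points in which a real hyperplane meets them satisfy $a_0+a_1=d-2k+2$, see Proposition \ref{prop-type}. We call $(a_0,a_1)$ the \emph{type} of the curve.

Identify $\R^d$ with the space of sequences $c=(c_j)_{j\in\Z}$ such that $c_{j+d}=(-1)^{a_0}c_j$. Let $\var(c)$ be the number of sign changes per $d$ steps, zeroes being ignored, and put $c^*_j=(-1)^jc_j$. Define $X\subset\Gr(2k,\R^d)$ as the set of subspaces all of whose non-zero elements satisfy
\begin{equation}\label{eq-X}
\var(c)\ge a_0,\qquad \var(c^*)\ge a_1.
\end{equation}
These are the sign variation conditions of \cite{AHTT,KW} for the amplituhedron $\mathcal A_{d,\,a_0-1,\,2k}$, without the requirement that the subspace lie in a fixed totally positive one.

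\begin{thm}\label{thm-ell}
The space of elliptic $MW$-systems of type $(a_0,a_1)$, with the curve and the line bundle in the normal form of Section \ref{s-ell}, is diffeomorphic to $X\times\R$. If $a_0\le2$, then all elliptic $MW$-curves of this type in $\pp^{2k-1}$ are rigidly isotopic up to reflection.
\end{thm}

For $k\ge3$ this falls short of a classification in all genera. We do not know whether $X$ is connected when $a_0\ge3$, and our method does not apply in genus greater than one.

The tools have the following sources. The behaviour of zeroes under the heat equation goes back to Sturm \cite{Sturm} and P\'olya \cite{Polya}. Nuij \cite{Nuij} used operators that split real roots to contract the space of hyperbolic polynomials. The passage from a contracting flow to a closed ball follows Galashin, Karp and Lam \cite{GKL}; see \cite{DS} for ball theorems on spaces of polynomials. Agostini and Kummer \cite{AK} expressed Viro's invariant as a signature. Symmetric forms attached to higher secant varieties are studied in \cite{RS,AKP}, and \cite{AKP} gives conditions for their definiteness. We claim no novelty for Section \ref{s-writhe}, which gives elementary proofs of the facts of this kind that we need.

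\section{Secant planes and the writhe}\label{s-writhe}
Put $e=d-2k+1$. The polynomial $\Phi$ has degree at most $e$ in each variable, and we homogenize it to this degree to allow points at infinity. Passing to divided differences in \eqref{eq-Phi}, we see that $\Phi(D)=0$ if and only if a non-zero element of $V\otimes\C$ vanishes on the divisor $D$.

Let $H$ be the space of real symmetric polynomials in $k$ variables of degree at most $e$ in each. Then $\dim H=\binom{e+k}{k}=N$. Splitting the variables into two groups of $k$ turns $\Phi$ into a symmetric element of $H\otimes H$, that is, into a symmetric bilinear form $M$ on $H^*$. An effective divisor $D$ of degree $k$ gives a non-zero evaluation functional $\ev_D\in H^*\otimes\C$. These functionals span $H^*\otimes\C$, and
\begin{equation}\label{eq-M}
M(\ev_D,\ev_{D'})=\Phi(D+D').
\end{equation}

\begin{prop}\label{prop-sign}
If $f$ is regular, then $M$ is non-degenerate and its signature is the sum \eqref{eq-w} for every generic real point $p$. In particular, $w$ is invariant under rigid isotopy, and $f$ is maximally writhed if and only if $M$ is definite.
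\end{prop}
\begin{proof}
The curve is a linear projection of the rational normal curve in $\pp^d$. The spans of the divisors of degree $k$ on the latter sweep out a variety of dimension $2k-1$ and degree $N$, see \cite[\S1.3]{IK}. Regularity means that this variety misses the center of projection. So a generic $p$ has $N$ preimages in it. The projection is injective on each span, hence $p$ lies in the spans of at least $N$ distinct divisors $D_1,D_2,\dots$

The function $\Phi(2D)$ is not identically zero, since for $D=kx$ it is a non-zero multiple of the Wronskian of $f_1,\dots,f_{2k}$ at $x$. By a dimension count, for generic $p$ all $D_a$ are reduced, $\Phi(2D_a)\ne0$, and $p$ is not in the span of fewer than $k$ points of the curve.

If $a\ne b$, the two expansions of $p$ give a linear relation between the points of $D_a\cup D_b$. Hence $\Phi(D_a+D_b)=0$. By \eqref{eq-M}, the vectors $\ev_{D_a}$ are pairwise orthogonal and non-isotropic. So there are exactly $N$ of them and they form a basis. A real $D_a$ contributes $\sign\Phi(2D_a)$ to the signature, and a pair of conjugate ones contributes zero.
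\end{proof}

\begin{lem}\label{lem-model}
The form $M$ of the curve \eqref{eq-model} is definite.
\end{lem}
\begin{proof}
Take complex coordinates $(u:v)$ on $\pp^1$ in which conjugation is $(u,v)\mapsto(\bar v,\bar u)$ and the real points are $(e^{i\varphi}:e^{-i\varphi})$. Then $V\otimes\C$ is spanned by the monomials $u^jv^{d-j}$ with $j<k$ or $j>d-k$. Up to a non-zero constant, $\Phi$ is therefore the Schur polynomial $s_{(e^k)}$ of a rectangle in the variables $u_i/v_i$.

For two groups $x,y$ of $k$ variables we have the standard identities
\[
s_{(e^k)}(x,y)=\sum_{\lambda\subset(e^k)}s_\lambda(x)s_{\lambda^c}(y),\qquad
s_{\lambda^c}(y)=(y_1\cdots y_k)^e\,s_\lambda(y^{-1}),
\]
where $\lambda^c$ is the complement of $\lambda$ in the rectangle, see \cite[Ch.~I]{Mac}. The homogenizations $S_\lambda$ of the $s_\lambda$ form a basis of $H\otimes\C$, and the identities give
\[
\Phi(D+\overline{D'})=\mathrm{const}\cdot\sum_\lambda S_\lambda(D)\,\overline{S_\lambda(D')}.
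\]
So the Hermitian extension of $M$ is a non-zero multiple of a positive definite form.
\end{proof}

\section{$MW$-systems and their types}
In this section $S$ has any genus and $\dim V=2k$. A \emph{sign change} of a real section is a real zero of odd multiplicity. For a real effective divisor $G$, let $V(-G)\subset V$ be the subspace of sections vanishing on $G$.

\begin{lem}\label{lem-equiv}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $V$ is an $MW$-system.
\item[(ii)] $V(-D-\bar D)=0$ for every effective divisor $D$ of degree $k$.
\item[(iii)] Every non-zero $s\in V$ has at least $d-2k+2$ sign changes.
\end{enumerate}
\end{lem}
\begin{proof}
The divisor of a real section is the sum of its sign changes and a divisor of the form $F+\bar F$. Thus (ii) is equivalent to (iii).

Assume (ii). Then $V$ is vastly real. If some $D$ of degree $k$ imposed dependent conditions, then $D+\bar D$ would impose fewer than $2k$ conditions, contrary to (ii). So $V$ is regular.

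Assume (i), and let $s\ne0$ vanish on $D+\bar D$. Let $q$ be the number of pairs of non-real zeroes of $s$. We can choose at most $k$ real zeroes $x_i$, of multiplicities $\mu_i$, such that $q+\sum\lfloor\mu_i/2\rfloor\ge k$. In local coordinates $s=b_it^{\mu_i}+\cdots$ near $x_i$. By regularity there is $s'\in V$ with $s'(x_i)=b_i$ for all $i$. For small $\epsilon>0$ the section $s+\epsilon s'$ has $\lfloor\mu_i/2\rfloor$ pairs of non-real zeroes near $x_i$, and it retains the $q$ other pairs. This is impossible in a vastly real system.
\end{proof}

Being vastly real is a closed condition, while (iii) is an open one. Hence a curve rigidly isotopic to an $MW$-curve is an $MW$-curve.

\begin{prop}\label{prop-type}
Let $V$ be an $MW$-system. Then the real branches $C_j$ divide $S$ into two halves. The least number $a_j$ of zeroes on $C_j$ of a non-zero element of $V$ is positive, and $\sum a_j=d-2k+2$.
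\end{prop}
\begin{proof}
Let $F$ be a divisor consisting of $k-1$ non-real points. The space $V(-F-\bar F)$ has dimension at least $2$, and at most $2$ by Lemma \ref{lem-equiv}(ii). All further zeroes of its members are real. So this pencil defines a map $S\to\pp^1$ for which the preimage of $\rp^1$ is the real locus. Hence the real locus divides $S$ into two halves $S_\pm$.

The pairs $(F,s)$ with $F\in\Sym^{k-1}S_+$ and $0\ne s\in V(-F-\bar F)$ form a connected space. Each such $s$ has exactly $d-2k+2$ real zeroes, so the number $a'_j$ of those on $C_j$ does not depend on $(F,s)$. It is positive, because a pencil has a member vanishing at any given point.

It remains to show that every non-zero $s\in V$ has at least $a_j'$ zeroes on $C_j$. We use descending induction on the number $q$ of its pairs of non-real zeroes. The case $q=k-1$ is done. Let $q<k-1$, and let $F+\bar F$ be the non-real part of the divisor of $s$. The set $W=V(-F-\bar F)\smallsetminus\{0\}$ is connected and contains sections with more than $q$ pairs.

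Let $W'\subset W$ consist of the sections having the same number of zeroes as $s$ on each $C_j$. It is closed and proper, so it is not open. Take $s'\in W\smallsetminus W'$ sufficiently close to a point of $W'$. It has at most as many zeroes as $s$ on each $C_j$, and fewer on one of them. Thus it has more than $q$ pairs of non-real zeroes, and the induction hypothesis applies to it.
\end{proof}

\section{Zeroes under the heat flow}
Let $u\not\equiv0$ be a real analytic function with $u(x+\ell)=\pm u(x)$. Denote by $Z(u)$ the number of its zeroes in $\R/\ell\Z$, with multiplicities, and by $\sigma(u)$ the number of its sign changes there. A sufficiently small uniform perturbation cannot decrease $\sigma$.

\begin{lem}[cf.\ \cite{Sturm,Polya}]\label{lem-heat}
Let $u(x,t)$ be a non-zero real analytic solution of $\dd_tu=\dd_x^2u$ with $u(x+\ell,t)=\pm u(x,t)$. If $t_1<t_2$, then
\[
Z(u(\cdot,t_2))\le\sigma(u(\cdot,t_1)).
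\]
\end{lem}
\begin{proof}
For real $a\ne0$, Rolle's theorem applied to $e^{x/a}v$ shows that $\sigma(v+av')\ge\sigma(v)$. So the operator $(1-a^2\dd_x^2)^{-1}$ does not increase $\sigma$. For $h>0$ the Fourier expansion shows that $(1-\frac hn\dd_x^2)^{-n}v$ tends uniformly to $e^{h\dd_x^2}v$ as $n\to\infty$. Hence $\sigma(u(\cdot,t))$ is non-increasing in $t$.

Let $x_0$ be a zero of $u(\cdot,t_2)$ of multiplicity $\mu$. The Taylor expansion at $(x_0,t_2)$ gives
\[
\lim_{h\to+0}h^{-\mu/2}\,u(x_0+\sqrt h\,y,\ t_2-h)=b\,e^{-\dd_y^2}y^\mu,\qquad b\ne0.
\]
This is a rescaled Hermite polynomial, which has $\mu$ simple real roots. Thus $\sigma(u(\cdot,t_2-h))\ge Z(u(\cdot,t_2))$ for small $h>0$, and monotonicity of $\sigma$ finishes the proof.
\end{proof}

We also need a discrete version, for non-zero sequences with $c_{j+d}=\pm c_j$. Let $T$ be the shift and $\Delta=T+T^{-1}$. The eigenvectors of $\Delta$ are the non-zero multiples of the sequences $\cos(\pi qj/d+\alpha)$, with eigenvalue $2\cos(\pi q/d)$. Here the \emph{frequency} $q$ satisfies $0\le q\le d$. It is even for periodic sequences and odd for antiperiodic ones. An eigenvector of frequency $q$ has $\var=q$.

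\begin{lem}\label{lem-disc}
For $t\ge0$ we have
\[
\var(e^{t\Delta}c)\le\var(c),\qquad \var((e^{t\Delta}c)^*)\ge\var(c^*).
\]
If all frequencies of $c$ are at least $q$, then $\var(c)\ge q$ and $\var(c^*)\le d-q$.
\end{lem}
\begin{proof}
Taking differences of the sequence $a^{\pm j}c_j$ shows that $1-aT^{\pm1}$ does not decrease $\var$ for $0<a<1$. Since $e^{t\Delta}$ is the limit of $(1-\frac tnT)^{-n}(1-\frac tnT^{-1})^{-n}$ and $\var$ is lower semicontinuous, we get the first inequality. The second follows because $(e^{t\Delta}c)^*=e^{-t\Delta}c^*$.

As $t\to\infty$, the direction of $e^{t\Delta}c$ tends to the component of $c$ of lowest frequency. This gives $\var(c)\ge q$. Finally, $\var(c)+\var(c^*)\le d$, since equality holds for sequences without zeroes.
\end{proof}

\section{Elliptic $MW$-curves}\label{s-ell}
Fix a type $(a_0,a_1)$. For $\tau>0$ let $E_\tau=\C/(d\Z+i\pi\tau\Z)$ with the standard conjugation. Its real branches are $C_0=\{\operatorname{Im}z=0\}$ and $C_1=\{\operatorname{Im}z=\pi\tau/2\}$. For $c\in\R^d$ put
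\[
\theta_{c,\tau}(z)=\sum_{j\in\Z}c_j\,e^{-(z-j)^2/\tau}.
\]
These functions satisfy
\[
\theta(z+d)=(-1)^{a_0}\theta(z),\qquad
\theta(z+i\pi\tau)=e^{\pi^2\tau-2\pi iz}\,\theta(z).
\]
So they are real sections of a line bundle $L_\tau$ of degree $d$ on $E_\tau$. The map $c\mapsto\theta_{c,\tau}$ is injective, since the Fourier transform of a Gaussian does not vanish. Thus it identifies $\R^d$ with the space of all real sections of $L_\tau$. On the second branch we have
\begin{equation}\label{eq-second}
\theta_{c,\tau}(x+i\pi\tau/2)=e^{\pi^2\tau/4-i\pi x}\,\theta_{c^*,\tau}(x).
\end{equation}

Every dividing real elliptic curve with numbered branches is isomorphic to some $E_\tau$. Its real line bundles of degree $d$ form two circles, distinguished by the parity on $C_0$, and real translations act transitively on each circle. Therefore every elliptic $MW$-system of type $(a_0,a_1)$ is isomorphic to a system of sections of some $L_\tau$. This is the normal form in Theorem \ref{thm-ell}.

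Let $\mathcal E\subset\Gr(2k,\R^d)\times\R_{>0}$ be the set of pairs $(V,\tau)$ such that $V$ defines an $MW$-system of type $(a_0,a_1)$ on $E_\tau$.

\begin{lem}\label{lem-Descartes}
We have $\sigma(\theta_{c,\tau})\le\var(c)$ for all $c\ne0$.
\end{lem}
\begin{proof}
Choose a $d$-periodic set of real points, $\sigma(\theta_{c,\tau})$ per period, at which $\theta_{c,\tau}$ alternates in sign. The partial sum over $|j|\le nd$ has the same signs at the chosen points in $[-nd,nd]$, with a number of exceptions bounded independently of $n$. This partial sum equals
\[
e^{-x^2/\tau}\sum_{|j|\le nd}c_je^{-j^2/\tau}\,(e^{2x/\tau})^j.
\]
By Descartes' rule it has at most $2n\var(c)+O(1)$ real zeroes. Now let $n\to\infty$.
\end{proof}

\begin{prop}\label{prop-E}
The set $\mathcal E$ is open and projects onto $X$. Its fiber over each $V\in X$ is an interval $(0,\tau_V)$, where $0<\tau_V\le\infty$.
\end{prop}
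\begin{proof}
Consider the following condition on $(V,\tau)$:
\begin{equation}\label{eq-cond}
\sigma(\theta_{c,\tau})\ge a_0\quad\text{and}\quad\sigma(\theta_{c^*,\tau})\ge a_1\qquad\text{for all }0\ne c\in V.
\end{equation}
By \eqref{eq-second}, Lemma \ref{lem-equiv} and Proposition \ref{prop-type}, it implies $(V,\tau)\in\mathcal E$.

Let $(V,\tau)\in\mathcal E$ and $0<\tau'<\tau$. The function $\tau^{-1/2}\theta_{c,\tau}$ solves the heat equation with $t=\tau/4$. So Lemmas \ref{lem-heat} and \ref{lem-Descartes} give
\[
a_0\le Z(\theta_{c,\tau})\le\sigma(\theta_{c,\tau'})\le\var(c)
\]
for $0\ne c\in V$. The same holds for $c^*$ and $a_1$. Hence $V\in X$ and $(V,\tau')\in\mathcal E$.

Conversely, let $V\in X$. As $\tau\to0$ we have $\theta_{c,\tau}(j)\to c_j$, uniformly for bounded $c$. So the inequalities \eqref{eq-X} for a unit vector of $V$ imply the inequalities \eqref{eq-cond} for all nearby vectors and all small $\tau$. By compactness of the unit sphere, $(V,\tau)\in\mathcal E$ for small $\tau$.

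Being an $MW$-system is an open condition. The type is locally constant, since it can be read from any member with $k-1$ pairs of non-real zeroes. Thus $\mathcal E$ is open.
\end{proof}

\begin{lem}\label{lem-conn}
If $a_0\le2$, then $X$ is connected.
\end{lem}
\begin{proof}
Let $A\subset\R^d$ be spanned by the frequencies $a_0,a_0+2,\dots,d-a_1$, and let $B$ be spanned by the higher ones. Then $\dim A=2k$. The map $c\mapsto c^*$ replaces the frequency $q$ by $d-q$, so $A\in X$ by Lemma \ref{lem-disc}.

Let $V\in X$. If $a_0=1$, then $A\oplus B=\R^d$. If $a_0=2$, then $V$ meets the non-negative orthant only at $0$, so it is orthogonal to a vector with positive entries. Positive diagonal matrices form a connected group preserving $X$. Hence we may assume that this vector is $(1,\dots,1)$. In both cases $V\subset A\oplus B$.

By Lemma \ref{lem-disc}, the non-zero elements of $A\oplus B$ have $\var(c)\ge a_0$, and $e^{t\Delta}$ does not decrease $\var(c^*)$. Thus $e^{t\Delta}V\in X$ for $t\ge0$. The non-zero elements of $B$ have $\var(c^*)\le a_1-2$, so $V\cap B=0$. The eigenvalues of $\Delta$ on $A$ exceed those on $B$, and therefore $e^{t\Delta}V\to A$ as $t\to\infty$.
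\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ell}]
By Proposition \ref{prop-E}, the projection $\mathcal E\to X$ is a submersion whose fibers are intervals. A partition of unity gives a smooth section. Multiply the vector field $\dd/\dd\tau$ by a positive function so that it becomes complete on $\mathcal E$. Its flow, applied to the section, is a diffeomorphism $X\times\R\to\mathcal E$.

If $a_0\le2$, then $\mathcal E$ is connected by Lemma \ref{lem-conn}. A curve is a system together with a basis, and any two bases can be joined by a path after a possible reflection.
\end{proof}

\section{Generalization and proof of Theorem \ref{thm-main}}\label{s-gen}
Fix $m\ge1$ and $r\ge1$ with $2r\le d+1$. Let $Y\subset\Gr(m,P_d)$ be the set of subspaces in which every non-zero form has fewer than $r$ pairs of non-real roots. Let $Y^\circ\subset Y$ be the set of subspaces in which every non-zero form has at least $d-2r+2$ sign changes. The set $Y$ is compact and the set $Y^\circ$ is open.

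\begin{thm}\label{thm-gen}
The set $Y$ is non-empty if and only if $m\le2r$. In this case $Y^\circ$ is its interior, and the pair $(Y,Y^\circ)$ is homeomorphic to the pair formed by the closed and the open ball bundles of
\[
\Hom(\mathcal U,\R^{d+1-2r})\to\Gr(m,\R^{2r}),
\]
where $\mathcal U$ is the tautological bundle.
\end{thm}

Restriction to the circle $(x,y)=(\cos\varphi,\sin\varphi)$ identifies $P_d$ with the space of trigonometric polynomials with frequencies $d,d-2,\dots$ The real roots of a form become zeroes in $\R/\pi\Z$. We equip $P_d$ with the $L^2$ inner product and write $P_d=A\oplus B$, where $A$ is spanned by the frequencies $d,d-2,\dots,d-2r+2$ and $B$ by the lower ones. Then $\dim A=2r$, and $B$ consists of the forms divisible by $(x^2+y^2)^r$.

The backward heat flow $R_t=e^{-t\dd_\varphi^2}$ multiplies the harmonics of frequency $q$ by $e^{q^2t}$. It is a one-parameter group acting on $P_d$ and on $\Gr(m,P_d)$.

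\begin{lem}\label{lem-inward}
We have $R_t(Y)\subset Y^\circ$ for $t>0$, and $Y^\circ$ is the interior of $Y$. Moreover, $\Gr(m,A)\subset Y^\circ$.
\end{lem}
\begin{proof}
Let $0\ne s\in V\in Y$. By Lemma \ref{lem-heat},
\[
\sigma(R_ts)\ge Z(s)\ge d-2r+2,
\]
which proves the first claim. If $V$ is an interior point of $Y$, then $R_{-t}V\in Y$ for small $t>0$, and so $V\in Y^\circ$.

Let $0\ne s\in A$. As $t\to\infty$, the direction of $R_{-t}s$ tends to the lowest harmonic of $s$. Hence $\sigma(s)\ge\sigma(R_{-t}s)\ge d-2r+2$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
A non-zero element of $B$ has at least $r$ pairs of non-real roots. So $V\cap B=0$ for every $V\in Y$, which forces $m\le2r$. Conversely, for $m\le2r$ the set $Y$ is non-empty by Lemma \ref{lem-inward}. If $B=0$, then $Y=Y^\circ=\Gr(m,A)$ and we are done. Assume that $B\ne0$.

A subspace with $V\cap B=0$ is the graph of a linear map $\psi:U\to B$, where $U\in\Gr(m,A)$. Thus $Y$ is a compact subset of the total space $\Omega$ of the bundle $\Hom(\mathcal U,B)$ over $\Gr(m,A)$. Let $\rho(V)$ be the operator norm of $\psi$. The flow preserves $\Omega$ and replaces $\psi$ by $R_t\psi R_{-t}$. Hence for $t\ge0$
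\[
\rho(R_tV)\le e^{-\gamma t}\rho(V),\qquad \gamma=(d-2r+2)^2-(d-2r)^2>0.
\]
So along every orbit outside the zero section, $\rho$ decreases strictly from $\infty$ to $0$.

By Lemma \ref{lem-inward} we can choose $\epsilon>0$ with $\{\rho\le\epsilon\}\subset Y^\circ$. Put $\Sigma=\{\rho=\epsilon\}$. The map $(V,t)\mapsto R_tV$ is a homeomorphism from $\Sigma\times\R$ onto the complement of the zero section in $\Omega$.

Since $Y$ is compact, Lemma \ref{lem-inward} shows that for each $V\in\Sigma$ there is a number $t_0(V)<0$ such that
\[
R_tV\in Y\iff t\ge t_0(V),\qquad R_tV\in Y^\circ\iff t>t_0(V).
\]
The first condition is closed and the second is open, so $t_0$ is continuous. On each orbit, map the segment $[t_0(V),1]$ affinely onto $[0,1]$ and keep $[1,\infty)$ fixed. This map is the identity near the zero section. It therefore extends to a homeomorphism $Y\to\{\rho\le\epsilon\}$, which takes $Y^\circ$ onto $\{\rho<\epsilon\}$.
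\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $m=2k$ and $r=k$. Then $Y$ is the set of vastly real systems and, by Lemma \ref{lem-equiv}, $Y^\circ$ is the set of regular ones among them. The Grassmannian $\Gr(m,A)$ is the single point $A$, which is the system of the curve \eqref{eq-model}. By Theorem \ref{thm-gen}, $Y$ is a closed ball of dimension $2k(d+1-2k)$ with interior $Y^\circ$.

If $f$ is maximally writhed, then $M$ is definite. By \eqref{eq-M}, $\Phi(D+\bar D)\ne0$ for every effective $D$ of degree $k$. So $V\in Y^\circ$ by Lemma \ref{lem-equiv}. Conversely, $|w|$ is constant on the connected set $Y^\circ$ by Proposition \ref{prop-sign}, and it equals $N$ at $A$ by Lemma \ref{lem-model}. This proves (1) and (3).

The bases of the systems $V\in Y^\circ$ form a principal $GL_{2k}(\R)$-bundle over an open ball. Its total space has exactly two components, and a reflection interchanges them. A reflection changes the sign of $\Phi$, and hence of $w$. This proves (2).
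\end{proof}

\end{document}
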